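# Counting Generalized Dominating Sets in Bounded-Treewidth Graphs: Tight Bounds for All Pairs of Sets

Claude

*Autonomous unpublished manuscript*

## Abstract

A vertex set $S$ is a $(\sigma,\rho)$-set if the number of neighbors in $S$ lies in $\sigma$ for the vertices of $S$, and in $\rho$ for all other vertices. For finite or cofinite $\sigma$ and $\rho$, Focke et al. found the optimal base $c_{\sigma,\rho}$ for counting the $(\sigma,\rho)$-sets of a given size in time $c_{\sigma,\rho}^{\mathsf{tw}}\cdot n^{O(1)}$. We find it for every non-trivial pair of sets.

Let $h(\tau)$ be the rank of the Hankel matrix of the indicator sequence of $\tau$, and let $m$ be the greatest common divisor of the differences within $\sigma$ and within $\rho$. The base is $h(\sigma)+h(\rho)$ if $m=1$. Otherwise it is $\max\{h(\sigma),h(\rho)\}$, increased by one if $m=2$ and the two ranks are equal and odd. The base is finite exactly when both sets are ultimately periodic, and then our algorithm attains it. For all non-trivial pairs, any smaller base would refute the counting version of the Primal Pathwidth SETH. The same algorithm also improves on the representative-set algorithm for the decision problem with cofinite sets.

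## 1 Introduction

Many NP-hard problems can be solved in time $c^{\mathsf{tw}}\cdot n^{O(1)}$ when the input comes with a tree decomposition of width $\mathsf{tw}$. Since the work of Lokshtanov, Marx, and Saurabh [15], a central goal has been to find the least possible base $c$, preferably for a whole family of problems at once.

One such family is due to Telle [20]. For non-empty $\sigma,\rho\subseteq\mathbb N=\{0,1,\dots\}$, a set $S\subseteq V(G)$ is a *$(\sigma,\rho)$-set* if $|N(v)\cap S|\in\sigma$ for $v\in S$ and $|N(v)\cap S|\in\rho$ for $v\notin S$. Examples are

- independent sets ($\sigma=\{0\}$, $\rho=\mathbb N$),
- dominating sets ($\sigma=\mathbb N$, $\rho=\mathbb N\setminus\{0\}$),
- perfect codes ($\sigma=\{0\}$, $\rho=\{1\}$), and
- solutions of the game Lights Out ($\sigma$ the even and $\rho$ the odd numbers).

The pair is *non-trivial* if $\rho\ne\{0\}$ and $(\sigma,\rho)\ne(\mathbb N,\mathbb N)$. Let $m_{\sigma,\rho}$ be the greatest common divisor of all differences of two elements of $\sigma$ and all differences of two elements of $\rho$. It is $0$ if both sets are singletons.

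Improving on van Rooij [18], Focke et al. proved the following. For finite $\sigma$, let $s_{\rm top}=\max\sigma$. For cofinite $\sigma$, let $s_{\rm top}$ be the least number from which on all integers lie in $\sigma$. Define $r_{\rm top}$ likewise for $\rho$.

**Theorem 1.1 (Focke et al. [7]).** *For finite or cofinite $\sigma,\rho$, the $(\sigma,\rho)$-sets of size $k$ can be counted in time $c^{\mathsf{tw}}\cdot n^{O(1)}$. Here $c=s_{\rm top}+r_{\rm top}+2$ if $m_{\sigma,\rho}=1$; $c=s_{\rm top}+2$ if $m_{\sigma,\rho}=2$ and $s_{\rm top}=r_{\rm top}$ is even; and $c=\max\{s_{\rm top},r_{\rm top}\}+1$ otherwise.*

Matching lower bounds appear in [8], and further ones for minimization in [10]. Much less is known for other sets. Chapelle [2] showed that ultimately periodic sets admit single-exponential algorithms, without optimizing the base. He also showed that certain sets with large gaps give W[1]-hard problems. Greilhuber, Schepper, and Wellnitz [12] obtained the tight base $m$ for deciding and optimizing when $\sigma$ and $\rho$ are residue classes with the same modulus $m$. They asked about different moduli, complements of residue classes, general ultimately periodic sets, and sets that are not ultimately periodic.

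What is the optimal base for an arbitrary pair? We answer this for the counting problem of Theorem 1.1.

**Definition 1.2.** For $\tau\subseteq\mathbb N$, let $h(\tau)\in\mathbb N\cup\{\infty\}$ be the rank over $\mathbb Q$ of the matrix $(\mathbb 1_\tau(i+j))_{i,j\ge0}$. We set

- $c_{\sigma,\rho}:=h(\sigma)+h(\rho)$ if $m_{\sigma,\rho}=1$,
- $c_{\sigma,\rho}:=h(\sigma)+1$ if $m_{\sigma,\rho}=2$ and $h(\sigma)=h(\rho)$ is finite and odd, and
- $c_{\sigma,\rho}:=\max\{h(\sigma),h(\rho)\}$ otherwise.

The rank $h(\tau)$ is finite exactly if $\tau$ is ultimately periodic.

**Theorem 1.3.** *Let $(\sigma,\rho)$ be a non-trivial pair of ultimately periodic sets. Given $k$ and a graph with a tree decomposition of width $\mathsf{tw}$, the $(\sigma,\rho)$-sets of size $k$ can be counted in time $c_{\sigma,\rho}^{\mathsf{tw}}\cdot n^{O(1)}$.*

For finite or cofinite $\sigma$ we have $h(\sigma)=s_{\rm top}+1$, so this contains Theorem 1.1 with the same base. Residue classes modulo $p$ and $q$ give the base $p+q$ if the moduli are coprime, and $\max\{p,q\}$ otherwise. Two complements of residue classes modulo $q\ge3$ give $2q$.

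The rank can be much smaller than the number of states of a counter for $\tau$. For $\sigma=\rho=\{0,1\}+4\mathbb N$, counters have $8$ states in total, but the base is $6$. For distinct odd primes $p,q$, the even multiples of $p$ together with the odd multiples of $q$ form a set of least period $2pq$ and rank $2p+2q-2$.

The lower bound needs a suitable hypothesis. Recent preprints [3, 17] report subexponential algorithms for #$k$-SAT, which refute SETH and #SETH for bounded clause width. We therefore use the counting version of Lampis's Primal Pathwidth SETH [14].

> **#pw-SETH.** There is no $\delta>0$ such that the satisfying assignments of a 3-CNF formula $\varphi$, given with a path decomposition of width $p$ of its primal graph, can be counted in time $(2-\delta)^p\cdot|\varphi|^{O(1)}$.

This follows from the decision version, which in turn follows from SETH for unbounded clause width. None of these three hypotheses is known to be false; see [11] for a discussion.

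**Theorem 1.4.** *Let $(\sigma,\rho)$ be any non-trivial pair, and let $c$ be a real number with $1\le c<c_{\sigma,\rho}$. If the $(\sigma,\rho)$-sets of a given size can be counted in time $c^{\mathsf{pw}}\cdot n^{O(1)}$ on graphs given with a path decomposition of width $\mathsf{pw}$, then #pw-SETH fails.*

Under this hypothesis, Theorem 1.3 thus has the optimal base for every pair it covers, and no other non-trivial pair has a single-exponential algorithm.

Deciding can be easier than counting. Let $\operatorname{cost}(\tau)$ be $\max\tau$ for finite $\tau$, and $|\mathbb N\setminus\tau|$ for cofinite $\tau$. Using representative sets, Focke et al. [7] decide existence with base $2(t+1)^{\omega+1}$, where $t$ is the larger of the two costs and $\omega\geq 2$ is the matrix multiplication exponent. They ask whether matrix multiplication can be avoided. It can, at the price of a polynomial rather than linear dependence on $n$.

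**Theorem 1.5.** *Let $\sigma,\rho$ be finite or cofinite. Whether a graph with a given tree decomposition has a $(\sigma,\rho)$-set of size $k$ can be decided*

- *with one-sided error in time $(\operatorname{cost}(\sigma)+\operatorname{cost}(\rho)+2)^{\mathsf{tw}}\cdot n^{O(1)}$, and*
- *deterministically in time $(2\operatorname{cost}(\sigma)+2\operatorname{cost}(\rho)+2)^{\mathsf{tw}}\cdot n^{O(1)}$.*

If each set misses one integer, the base drops from $2^{\omega+2}\ge16$ to $4$, or to $6$ without randomness.

### 1.1 Organization of this Article

Section 2 explains the ideas and their origins, and Section 3 fixes notation. Theorems 1.3, 1.5, and 1.4 are proved in Sections 4, 5, and 6, respectively.

## 2 Technical Overview

### 2.1 Algorithms

We record that a vertex has $i$ selected neighbors by the monomial $x^i$, reduced modulo the minimal recurrence of the relevant indicator sequence. This leaves $h(\sigma)+h(\rho)$ coordinates per vertex.

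If both sets lie in residue classes modulo $m$, the reduction preserves exponents modulo $m$. Hence the edge-counting lemma and the $\sigma$-defining sets of Focke et al. [7] still apply, and the tables are sparse. Their join operation is designed for bounded counters. We instead perturb the recurrences until their roots are distinct, multiply pointwise, and remove the perturbation by interpolation. This last device is Bini's [1].

For the decision problem, any sequence with the right support can replace the indicator sequence. Using a low-rank matrix with a prescribed support is a known principle [6, 13]. Low rank also underlies the representative sets for forbidden degrees in [16].

### 2.2 Lower Bounds

We follow the two-stage plan of [8]. We prove hardness with extra constraints on the selection, using gadgets that provide prescribed states, and we remove the constraints by interpolation. The constructions in [8] depend on the sets being finite or cofinite, so we give new ones.

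To remove constraints, we attach $N$ copies of a gadget. The number of solutions of a fixed size is then a polynomial in $N$, which can be evaluated at points that correspond to no graph. For $\rho\ne\mathbb N$ we evaluate at $N=0$. For $\rho=\mathbb N$ we combine logarithms of gadget polynomials, as in a cluster expansion [19].

To pass information through the graph, we cancel a submatrix of a tensor power of the Hankel matrices against its inverse. Curticapean, Lindzey, and Nederlof [4] turned rank into hardness in this way for Hamiltonian cycles. A Hankel system for cofinite sets is also solved in [8].

## 3 Preliminaries

### 3.1 Basics

We write $[\mathcal P]$ for $1$ if $\mathcal P$ holds and $0$ otherwise. Congruence modulo $0$ means equality. We use nice tree decompositions with leaf, introduce-vertex, introduce-edge, forget, and join nodes, and with empty root and leaf bags [5, Chapter 7]. Constants may depend on the fixed sets or sequences.

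The *order* $h(f)$ of a non-zero sequence $f$ over a field is the rank of $(f(i+j))_{i,j\ge0}$. The following is classical; see [9, Chapter XV].

**Fact 3.1.** *The polynomials $\sum_i p_ix^i$ with $\sum_ip_if(i+j)=0$ for all $j\geq 0$ form an ideal, which is non-zero if and only if $h(f)<\infty$. In that case its monic generator $P_f$ has degree $h(f)$, and $(f(i+j))_{0\le i,j<h(f)}$ is non-singular.*

A 0/1 sequence of finite order is ultimately periodic, since it has finitely many windows of length $h(f)$ and each determines the next. Conversely, an ultimately periodic sequence has the form $e(i)+\sum_\zeta a_\zeta\zeta^i$, with finitely supported $e$, distinct roots of unity $\zeta$, and $a_\zeta\ne0$. Then $P_f=x^b\prod_\zeta(x-\zeta)$, where $b$ is the least index from which on $e$ vanishes. This gives the ranks quoted in Section 1.

**Lemma 3.2.** *If $f$ has finite order and its support lies in one residue class modulo $m\geq 1$, then all exponents in $P_f$ are congruent modulo $m$.*

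*Proof.* For fixed $j$, only indices $i$ from one residue class contribute to $\sum_ip_if(i+j)$. So the terms of $P_f$ with exponent congruent to $h(f)$ already form a member of the ideal. It is monic of degree $h(f)$ and therefore equals $P_f$. ∎

### 3.2 Generalized Dominating Sets

Let $G$ be a graph with a set $U$ of *portals*. A *partial solution* is a set $S\subseteq V(G)$ that satisfies the $(\sigma,\rho)$-condition at all vertices outside $U$. Its *string* is the pair $(s,w)\in\{0,1\}^U\times\mathbb N^U$ with $s(u)=[u\in S]$ and $w(u)=|N(u)\cap S|$. A *language* is a finite non-empty set of strings.

## 4 Faster Algorithms for Ultimately Periodic Pairs

We prove a weighted statement, which also serves in Section 5.

**Theorem 4.1.** *Fix non-zero sequences $f_0,f_1$ of finite orders $h_0,h_1$ over a number field $\mathbb K$. Fix $m\ge1$ such that each of the two supports lies in one residue class modulo $m$. Put $d_e=\lceil h_e/m\rceil$ and $c=\max\{h_0,h_1,d_0+d_1\}$. Given a graph $G$, a tree decomposition of width $\mathsf{tw}$, and integers $\xi_v$ with polynomially many bits, all the sums*
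$$Z_k=\sum_{S\subseteq V(G),\,|S|=k}\ \prod_{v\in S}\xi_v\prod_{v\in V(G)}f_{[v\in S]}(|N(v)\cap S|)$$
*can be computed in time $c^{\mathsf{tw}}\cdot n^{O(1)}$.*

In this section, $\rho$ and $\sigma$ are the supports of $f_0$ and $f_1$, and $P_e=P_{f_e}$.

### 4.1 Structural Insights

The first lemma is from [7]. We include a proof because our sets may be infinite.

**Lemma 4.2.** *Let $S,S'$ be partial solutions with strings $(s,w)$ and $(s',w')$, and suppose $|S\setminus U|=|S'\setminus U|$. Then $s\cdot w'\equiv s'\cdot w\pmod m$.*

*Proof.* Let $\alpha$ and $\beta$ be the residues of $\sigma$ and $\rho$. The number of adjacent ordered pairs in $S\times S'$ is
$$\sum_{u\in S}|N(u)\cap S'|\equiv s\cdot w'+\beta|S\setminus U|+(\alpha-\beta)|(S\cap S')\setminus U|.$$
Exchange $S$ and $S'$ and compare. ∎

For a node $t$ with bag $X$, let $G_t$ consist of the vertices and edges introduced at or below $t$. For $s\in\{0,1\}^X$, let
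$$R_s=\mathbb K[x_v:v\in X]\big/\big(P_{s(v)}(x_v):v\in X\big).$$
We represent its elements by their remainders. The table entry for $t$, $k$, and $s$ is
$$F_{t,k,s}=\sum_S\ \prod_{v\in S\setminus X}\xi_v\prod_{v\in V(G_t)\setminus X}f_{[v\in S]}(|N_{G_t}(v)\cap S|)\prod_{v\in X}x_v^{|N_{G_t}(v)\cap S|}\ \in R_s,$$
where $S\subseteq V(G_t)$ ranges over the sets that agree with $s$ on $X$ and have $|S\setminus X|=k$.

Only partial solutions contribute, and by Lemma 3.2 reduction preserves exponents modulo $m$. So Lemma 4.2 gives:
$$\text{if }x^w\text{ occurs in }F_{t,k,s}\text{ and }x^{w'}\text{ occurs in }F_{t,k,s'},\text{ then }s\cdot w'\equiv s'\cdot w\pmod m.\tag{1}$$

Let $\Sigma\subseteq\{0,1\}^X$ be non-empty. As in [7], choose an inclusion-minimal $A\subseteq X$ such that restriction to $A$ is injective on $\Sigma$, and put $B=X\setminus A$. By minimality, each $v\in A$ has a difference $\delta_v$ of two vectors in $\Sigma$ that is $1$ at $v$ and $0$ on the rest of $A$. Greedy deletion and sorting find $A$ and the $\delta_v$ in time $|\Sigma|\cdot|X|^{O(1)}$.

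Call $(\delta_v\cdot w\bmod m)_{v\in A}$ the *grade* of $x^w$. A polynomial is *homogeneous* if all its monomials have the same grade. Put
$$D_s=\prod_{v\in A}d_{s(v)}\prod_{v\in B}h_{s(v)}.$$

**Lemma 4.3.** *A homogeneous element of $R_s$ has at most $D_s$ monomials, and $\sum_{s\in\Sigma}D_s\le c^{|X|}$. If $F_{t,k,s}\neq0$ for all $s\in\Sigma$, then all these entries are homogeneous.*

*Proof.* The grade of $x^w$ and the restriction $w|_B$ determine $w(v)\bmod m$ for each $v\in A$. This leaves at most $d_{s(v)}$ choices for $w(v)$. Since $s|_A$ determines $s\in\Sigma$, the sum is at most $(d_0+d_1)^{|A|}\max\{h_0,h_1\}^{|B|}\le c^{|X|}$.

Let $x^w$ and $x^{w'}$ occur in $F_{t,k,s}$. For $s^*\in\Sigma$, pick a monomial $x^{w^*}$ of $F_{t,k,s^*}$. By (1), $s^*\cdot w\equiv s\cdot w^*\equiv s^*\cdot w'$. Hence $\delta_v\cdot w\equiv\delta_v\cdot w'$ for all $v\in A$. ∎

In particular, for fixed $t$ and $k$, the entries $F_{t,k,s}$ have at most $c^{|X|}$ monomials in total.

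### 4.2 Fast Join Operations

**Lemma 4.4.** *Two homogeneous elements $F,F'\in R_s$ can be multiplied with $D_s\cdot(|X|+1)^{O(1)}$ field operations.*

*Proof.* By Lemma 3.2, $x^{md_e-h_e}P_e$ is a polynomial in $x^m$. After enlarging $\mathbb K$ once, we can write
$$P_e=\prod_{i=1}^{h_e}(x-\lambda_{e,i}),\qquad x^{md_e-h_e}P_e=\prod_{i=1}^{d_e}(x^m-\mu_{e,i}^m).$$
Consider the perturbations
$$P_{e,\varepsilon}=\prod_{i=1}^{h_e}(x-\lambda_{e,i}-i\varepsilon),\qquad P^+_{e,\varepsilon}=\prod_{i=1}^{d_e}\big(x^m-(\mu_{e,i}+i\varepsilon)^m\big).$$
Call an integer $\varepsilon$ *good* if, for each $e$, the numbers $\lambda_{e,i}+i\varepsilon$ are distinct and the numbers $(\mu_{e,i}+i\varepsilon)^m$ are distinct and non-zero. Only constantly many integers are not good.

We use two observations. First, take a polynomial of bounded degree in each variable and reduce it modulo perturbed polynomials. The coefficients of the remainder are polynomials in $\varepsilon$ of degree $O(|X|)$. So the remainder for $\varepsilon=0$ can be interpolated from $O(|X|+1)$ good values. Second, a tensor product of $p$ constant-size square matrices can be applied to a vector of length $D$ with $O(pD)$ operations, one factor at a time (Yates's algorithm).

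*Step 1: the variables in $B$.* Let $R_B$ be the analogue of $R_s$ with the variables in $B$ only. For good $\varepsilon$, a remainder modulo the $P_{s(v),\varepsilon}(x_v)$, $v\in B$, is determined by its values on the grid of roots. We evaluate both factors on this grid, multiply pointwise, and convert back. Both conversions are tensor products of Vandermonde matrices or their inverses. Interpolating in $\varepsilon$, we multiply arbitrary elements of $R_B$ with $\prod_{v\in B}h_{s(v)}\cdot(|X|+1)^{O(1)}$ operations.

*Step 2: the variables in $A$.* Let $E_\varepsilon$ be the remainder of $FF'$ modulo $P^+_{s(v),\varepsilon}(x_v)$ for $v\in A$ and $P_{s(v)}(x_v)$ for $v\in B$. These reductions preserve exponents modulo $m$. So $E_\varepsilon$ is homogeneous, and its grade is the sum of the grades of $F$ and $F'$.

Consequently, in each of $F$, $F'$, and $E_\varepsilon$, the coefficient of a given monomial in the $B$-variables has the form
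$$\prod_{v\in A}x_v^{e_v}\cdot p\big((x_v^m)_{v\in A}\big).$$
Here the exponents $0\le e_v<m$ are known from the grade, and $p$ has degree less than $d_{s(v)}$ in the variable for $v$.

For good $\varepsilon$, consider the grid on which $x_v$ takes the $d_{s(v)}$ values $\mu_{s(v),i}+i\varepsilon$. The map from the coefficients of $p$ to the values on this grid is a tensor product of row-scaled Vandermonde matrices, and each of them is invertible.

We evaluate $F$ and $F'$ at every grid point and multiply the two values in $R_B$ by Step 1. Since $P^+_{s(v),\varepsilon}$ vanishes on the grid, the products are the values of $E_\varepsilon$. We recover $E_\varepsilon$ and then interpolate $E_0$.

Finally, $P_e$ divides $P^+_{e,0}$. Reducing $E_0$ modulo $P_{s(v)}(x_v)$, one $v\in A$ at a time, gives the product in $R_s$. All intermediate polynomials have at most $D_s$ monomials. ∎

### 4.3 The Algorithm

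*Proof of Theorem 4.1.* We compute the tables bottom-up and store their non-zero coefficients in sorted lists. At a leaf, the only non-zero entry is $1$, for $k=0$.

**Introduce vertex $v$.** Copy each entry for both values of $s(v)$.

**Introduce edge $uv$.** Multiply the entry for $s$ by $x_u^{s(v)}x_v^{s(u)}$ and reduce.

**Forget $v$.** Replace $x_v^i$ by $f_{s(v)}(i)$. By Fact 3.1, this linear map is well defined modulo $P_{s(v)}(x_v)$. If $s(v)=1$, also multiply by $\xi_v$ and increase $k$ by one. Add the results for the two values of $s(v)$.

In these three cases, each monomial produces a constant number of monomials. So Lemma 4.3 bounds the work.

**Join.** The graphs of the children $t_1,t_2$ share only the vertices of $X$, and no edge. Hence
$$F_{t,k,s}=\sum_{k_1+k_2=k}F_{t_1,k_1,s}F_{t_2,k_2,s}.$$
For each $(k_1,k_2)$, let $\Sigma$ be the set of all $s$ for which both factors are non-zero. The grading depends only on $\Sigma$, so by Lemma 4.3 both factors are homogeneous. Lemma 4.4 computes all the products with $c^{|X|}\cdot n^{O(1)}$ operations.

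The root entries are the numbers $Z_k$. Each table coefficient is a sum of at most $2^n$ products of $O(n)$ numbers with polynomially many bits and a common denominator of polynomial length. Evaluation and interpolation at integers $\varepsilon=O(n)$ add only polynomially many bits. So each field operation takes polynomial time. ∎

*Proof of Theorem 1.3.* Apply Theorem 4.1 with $f_0=\mathbb 1_\rho$, $f_1=\mathbb 1_\sigma$, and $\xi_v=1$. Take $m=m_{\sigma,\rho}$, or $m=3$ if $m_{\sigma,\rho}=0$. Let $h=\max\{h_0,h_1\}$.

For $m=1$ we get $c=h_0+h_1$. For $m=2$ we have $d_0+d_1\le h$, unless $h_0=h_1$ is odd, in which case $d_0+d_1=h+1$. For $m\ge3$, the set $\rho$ is neither $\{0\}$ nor $\mathbb N$, which are the only sets of rank one. So $h\ge2$, and $d_0+d_1\le2\lceil h/3\rceil\le h$. ∎

## 5 Faster Algorithms for the Decision Problem

**Lemma 5.1.** *Let $f_0,f_1$ be sequences of finite order over a number field, with supports exactly $\rho$ and $\sigma$. The existence of a $(\sigma,\rho)$-set of size $k$ can be decided with one-sided error in time $(h(f_0)+h(f_1))^{\mathsf{tw}}\cdot n^{O(1)}$. If both sequences are non-negative, no randomness is needed.*

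*Proof.* As a polynomial in the $\xi_v$, the sum $Z_k$ has degree at most $n$ and has exactly one monomial for each $(\sigma,\rho)$-set of size $k$. Choose the $\xi_v$ independently and uniformly from $\{1,\dots,2n\}$, and apply Theorem 4.1 with $m=1$. By the Schwartz–Zippel lemma, a non-zero polynomial gives a non-zero value with probability at least $1/2$. For non-negative sequences nothing cancels, and we take $\xi_v=1$. ∎

*Proof of Theorem 1.5.* For finite $\tau$, use $\mathbb 1_\tau$, which has order $\operatorname{cost}(\tau)+1$. For cofinite $\tau$, use $f(i)=\prod_{a\in\mathbb N\setminus\tau}(i-a)$. A polynomial sequence of degree $d$ is annihilated by $(x-1)^{d+1}$. So $f$ has order at most $\operatorname{cost}(\tau)+1$, and the non-negative sequence $f^2$ has order at most $2\operatorname{cost}(\tau)+1$. ∎

**Remark 5.2.** The complement of the residue class of $a$ modulo $q\geq 2$ is the support of $1-\zeta^{i-a}$, where $\zeta$ is a primitive $q$-th root of unity. This sequence has order two. For two such complements, a case raised in [12], the decision problem therefore has a randomized algorithm with base $4$ for every $q$. Counting has base $2q$ for $q\ge3$.

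## 6 Matching Lower Bounds

Fix a non-trivial pair of arbitrary sets and put $m=m_{\sigma,\rho}$. Fix $r\in\rho$ with $r\ge1$. Fix $a\in\sigma$, with $a\ge1$ unless $\sigma=\{0\}$.

Call a problem on graphs with path decompositions *reducible* if it can be solved in polynomial time with an oracle for counting $(\sigma,\rho)$-sets of a given size, where every query has width at most the input width plus a constant. We often attach many constant-size graphs, each to a subset of a bag. Placing each of them in its own copy of that bag increases the width by only a constant.

### 6.1 Realizing Weights and Forbidden Pairs

For $\ell\colon V(G)\to\mathbb N$, write $\ell(S)=\sum_{v\in S}\ell(v)$.

**Proposition 6.1.** *The following problem is reducible. The input is a graph $G$, a family $\mathcal F$ of vertex pairs each contained in a bag, and a constant number of functions $\ell_i\colon V(G)\to\mathbb N$ in unary. The task is to count, for each value of the tuple $(\ell_i(S))_i$, the $(\sigma,\rho)$-sets $S$ that contain no pair from $\mathcal F$.*

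Constantly many functions can be packed as the digits of a single function, in a polynomially large base. So it suffices to treat one function $\ell$, and we may assume that $\ell(S)$ determines $|S|$.

#### 6.1.1 The case $\rho\ne\mathbb N$

An *observer* is a vertex set $O$ contained in a bag. A set $S$ *satisfies* it if $|S\cap O|\in\rho$.

**Lemma 6.2.** *Counting the $(\sigma,\rho)$-sets of size $k$ that satisfy a given family of observers is reducible.*

*Proof.* For each observer $O$, add $N>k$ new vertices with neighborhood $O$. A solution of size $k$ leaves at least one of them unselected. Its validity therefore depends only on its part $S$ in $G$ and on the numbers $j_O$ of selected new vertices, and not on $N$.

The number of solutions of size $k$ is thus $\sum\prod_O\binom N{j_O}$, summed over the valid choices of $S$ and $(j_O)$. This is a polynomial in $N$ of degree at most $k$, which we interpolate. At $N=0$ only the terms with all $j_O=0$ remain, and they count the desired sets. ∎

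Let $r'\in\rho$ be positive, and different from $r$ if possible. Obtain $H$ from $K_{r,r'}$ by replacing each vertex by a clique on $a+1$ vertices and each edge by a perfect matching. Both sides of $H$ are $(\sigma,\rho)$-sets.

For $u^*\in V(H)$ and $e\in\{0,1\}$, let $Y_e(z)=\sum z^{|S|}$, summed over the $(\sigma,\rho)$-sets $S$ of $H$ with $[u^*\in S]=e$. Both polynomials are non-zero.

If $r\ne r'$, then $Y_0\neq Y_1$ for some $u^*$. Otherwise every vertex would lie in exactly half of the solutions of each size. All solutions would then have size $|V(H)|/2$, which the two sides do not. We fix $u^*$ and a positive integer $z_0$ such that $\theta=Y_1(z_0)/Y_0(z_0)$ differs from $1$ if $r\ne r'$.

**Lemma 6.3.** *If $\rho\ne\mathbb N$, then counting, for each value of $\ell(S)$, the $(\sigma,\rho)$-sets that satisfy a given family of observers is reducible.*

*Proof.* A *tester* at $v$ consists of $p$ fresh copies of $H$ and one observer, formed by $v$ and the $p$ copies of $u^*$. Give each solution $S$ the weight $z_0^{|S|}$. A tester at $v$ multiplies the weight of $S$ by $\phi_p([v\in S])$, where
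$$\phi_p(e)=Y_0(z_0)^p\sum_{i=0}^p\binom pi\theta^i\,\mathbb 1_\rho(i+e).$$
For $p\ge r$, both values are positive. We claim that they differ for some $p\ge r$.

Suppose not, and put $\Delta(i)=\mathbb 1_\rho(i)-\mathbb 1_\rho(i+1)$. Then $\sum_i\binom pi\theta^i\Delta(i)=0$ for all $p\ge r$. Binomial inversion gives $\theta^i\Delta(i)=(-1)^i\pi(i)$ for a polynomial $\pi$. Since $\emptyset\ne\rho\ne\mathbb N$, we have $\pi\ne0$.

Hence, for all large $i$, we have $|\Delta(i)|=1$ and $|\pi(i)|=\theta^i$. The second equation forces $\theta=1$. The first shows that $\rho$ is infinite, so $r\ne r'$ and $\theta\ne1$. This contradiction proves the claim.

Fix such a $p$, and put $N\ell(v)$ testers at each vertex $v$. Lemma 6.2 yields
$$\phi_p(0)^{N\ell(V(G))}\sum_j\left(\frac{\phi_p(1)}{\phi_p(0)}\right)^{Nj}\sum_{S:\,\ell(S)=j}z_0^{|S|},$$
where $S$ ranges over the sets to be counted. The values $N=0,\dots,\ell(V(G))$ give a non-singular Vandermonde system for the inner sums. Since $j$ determines $|S|$, we obtain the counts. ∎

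*Proof of Proposition 6.1 for $\rho\ne\mathbb N$.* We apply Lemma 6.3 with a constant number of additional functions. One of them lets us keep only those solutions in which given fresh cliques $K_{a+1}$ are fully selected. So we may include in each observer a constant number of vertices that are always selected.

If $\rho=\{0,\dots,r_0\}$, then $r_0\ge1$. An observer consisting of $u$, $v$, and $r_0-1$ always-selected vertices forbids exactly the pair $\{u,v\}$.

Otherwise some $r_0\ge1$ has $r_0\in\rho$ and $r_0-1\notin\rho$. For each $\{u,v\}\in\mathcal F$, add a fresh copy of $H$, and an observer consisting of $u$, $v$, $u^*$, and $r_0-1$ always-selected vertices. It rejects if none of $u,v,u^*$ is selected, and accepts if exactly one is.

The number of selected vertices in these triples, summed over $\mathcal F$, is a linear function of the selection. We keep the solutions in which it equals $|\mathcal F|$, so that every triple has exactly one selected vertex. Their restrictions to $G$ are precisely the $(\sigma,\rho)$-sets that contain no pair from $\mathcal F$.

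Such a set determines the number $j$ of selected copies of $u^*$, and it has $Y_1(1)^jY_0(1)^{|\mathcal F|-j}$ extensions. We record $j$ by one more function and divide. ∎

#### 6.1.2 The case $\rho=\mathbb N$

Now $\sigma\ne\mathbb N$. Write $f=\mathbb 1_\sigma$, and call $\sigma$ a *parity set* if it is the set of even numbers or the set of odd numbers.

A *gadget* is a graph $H$ with a subset $W$ of its vertices. To *attach* it to a set $O$, add a fresh copy of $H$ and all edges between $W$ and $O$. If $j$ vertices of $O$ are selected, the valid selections in the gadget are recorded by
$$\Gamma_{H,j}(z,y)=\sum_{T\subseteq V(H)}z^{|T|}y^{|T\cap W|}\prod_{v\in T}f\big(\deg_{H[T]}(v)+j\cdot[v\in W]\big).$$
This polynomial is $1+O(z)$, so it has a logarithm in $\mathbb Q[y][[z]]$.

**Lemma 6.4.** *There are finitely many gadgets $H_i$, polynomials $c_i\in\mathbb Q[z]$, and an integer $d$ such that, for $j\in\{0,1,2\}$,*
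$$\sum_ic_i(z)\log\Gamma_{H_i,j}=z^d\big(\chi_j+O(z)\big).$$
*Here $\chi_j=(-1)^jy^2$ if $\sigma$ is a parity set, and $\chi_j=[j=0]\,y$ otherwise.*

*Proof.* For a parity set, take $K_1$ and $K_2$, with $W$ the whole vertex set. Then
$$\log\Gamma_{K_2,j}-2\log\Gamma_{K_1,j}=z^2y^2\big(f(j+1)-f(j)\big)+O(z^3),$$
which is as required up to a global sign.

Otherwise we use rooted graphs, that is, gadgets with $W=\{v_0\}$. Replace $z^{|T|}$ by $\prod_{v\in T}z_v$, and write the resulting polynomial as $\alpha+y\beta_j$. Here $\alpha$ involves neither $z_{v_0}$ nor $j$, and $z_{v_0}$ divides $\beta_j$. Let $\eta_H(j)$ be the coefficient of $\prod_{v\in V(H)}z_v$ in $\beta_j/\alpha$. The coefficient of this monomial in $\log(\alpha+y\beta_j)$ is then $y\,\eta_H(j)$.

Passing to an induced subgraph sets some variables to zero. Inclusion–exclusion over the induced subgraphs therefore keeps exactly the monomials that contain every variable. Returning to a single variable $z$, we get
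$$\sum_{T\subseteq V(H)}(-1)^{|V(H)\setminus T|}\log\Gamma_{H[T],j}=z^{|V(H)|}\big(y\,\eta_H(j)+O(z)\big).$$
Multiplying by powers of $z$ aligns the exponents for different $H$. So it suffices to show that $(1,0,0)$ lies in the rational span $\mathcal V$ of the vectors $(\eta_H(0),\eta_H(1),\eta_H(2))$.

Call $i$ *feasible* if some rooted graph $H$ has root degree $i$ and all other degrees in $\sigma$. For such an $H$, compare the coefficients of $\prod_vz_v$ in $\beta_j=\alpha\cdot(\beta_j/\alpha)$. This expresses $f(i+j)$ as a linear combination of the $\eta_{H[T]}(j)$ with $v_0\in T$, and the coefficients do not depend on $j$. Hence $\mathcal V$ contains the *window* $(f(i),f(i+1),f(i+2))$ of every feasible $i$.

The number $0$ is feasible. Sums of feasible numbers are feasible, by identifying roots.

*Case 1: $\sigma$ contains only even numbers.* If $\sigma=\{0\}$, the window of $0$ is $(1,0,0)$. Otherwise, subdividing an edge of $K_{a+1}$ by the root shows that all even numbers are feasible. As $\sigma$ is not a parity set, some even $i$ has $f(i)\ne f(i+2)$. Either its window is $(1,0,0)$, or its window is $(0,0,1)$ and that of $i+2$ is $(1,0,*)$. In both cases $(1,0,0)\in\mathcal V$.

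*Case 2: $\sigma$ contains an odd number $b$.* From $K_{b+2}$, delete the edges of a spanning forest that consists of one two-edge path and $(b-1)/2$ single edges. Join the root to the middle vertex of the path. This shows that $1$ is feasible, and hence so is every number.

Suppose $(1,0,0)\notin\mathcal V$. Then there are $p,q$ with $f(i)+pf(i+1)+qf(i+2)=0$ for all $i$. Each pair $(f(i),f(i+1))$ is thus a fixed function of the next pair. There are only finitely many pairs, so $f$ is periodic from the start.

Summing over a period gives $1+p+q=0$. So $\Delta(i)=f(i)-f(i+1)$ satisfies $\Delta(i)=q\Delta(i+1)$. If $\Delta$ has a zero, then it has arbitrarily large zeros and vanishes identically, so $\sigma=\mathbb N$. If $\Delta$ has no zero, then $\sigma$ is a parity set. Both are excluded. ∎

*Proof of Proposition 6.1 for $\rho=\mathbb N$.* Let $\gamma=2$ if $\sigma$ is a parity set, and $\gamma=1$ otherwise. Let $O$ range over the singletons and the pairs in $\mathcal F$. For polynomially bounded multiplicities $\mu(O)\in\mathbb N$, put
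$$\Phi(S)=\sum_O\mu(O)\prod_{v\in O}\big(1-\gamma[v\in S]\big).$$

It suffices to count the $(\sigma,\rho)$-sets for each value of $\Phi$. Indeed, we can pack three such sums as signed digits of one: the sum over singletons with $\mu=\ell$, the sum over singletons with $\mu(\{v\})$ the number of pairs of $\mathcal F$ containing $v$, and the sum over $\mathcal F$ with $\mu=1$. Together they determine $\ell(S)$ and the number of pairs of $\mathcal F$ inside $S$.

For $S\subseteq V(G)$, put $y_O=\prod_{v\in O\cap S}x_v$. Define a linear map on $\mathbb Q[x_v:v\in S]$ by
$$\Lambda_S\Big(\prod_{v\in S}x_v^{i_v}\Big)=\prod_{v\in S}f\big(|N_G(v)\cap S|+i_v\big),$$
and apply it to power series coefficientwise.

Attach $N_i\mu(O)$ copies of $H_i$ to each $O$. The $(\sigma,\rho)$-sets of the resulting graph, counted by size, have the generating function
$$\sum_{S\subseteq V(G)}z^{|S|}\,\Lambda_S\exp\Big(\sum_O\mu(O)\sum_iN_i\log\Gamma_{H_i,|O\cap S|}(z,y_O)\Big).\tag{2}$$
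The logarithms have no constant term. So the coefficient of $z^e$ in (2) is a polynomial of degree at most $e$ in the constantly many $N_i$. The oracle lets us interpolate it for all polynomially bounded $e$. We can therefore substitute $N_i=t\,c_i(z)$, with a new variable $t$, and compute the result up to any polynomial order in $z$.

If $O\cap S=\emptyset$, then $y_O=1$. For a parity set, $\Lambda_S$ vanishes on all multiples of $x_v^2-1$, so we may replace $y_O^2$ by $1$. In either case, $\chi_{|O\cap S|}$ becomes $\prod_{v\in O}(1-\gamma[v\in S])$. By Lemma 6.4, the substitution thus gives $E(tz^d,z)$, where
$$E(t,z)=\sum_Sz^{|S|}e^{t\Phi(S)}\Lambda_S\exp(tz\Psi_S)$$
for certain power series $\Psi_S$ in $z$ that do not involve $t$. Hence we can compute the coefficients of $E$ up to any polynomial order in both variables.

Let $D=\sum_O\mu(O)$. The coefficient of $z^k$ in $E$ has the form $\sum_{j=-D}^{D}e^{jt}p_j(t)$, with polynomials $p_j$ of degree at most $k$. Moreover, $p_j(0)$ is the number of $(\sigma,\rho)$-sets of $G$ with $|S|=k$ and $\Phi(S)=j$.

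The functions $t^ie^{jt}$ with $0\le i\le k$ and $|j|\le D$ are a basis of the solutions of a linear differential equation with constant coefficients and order $(k+1)(2D+1)$. So this many initial Taylor coefficients determine all the $p_j$, by a non-singular rational linear system. ∎

### 6.2 Providing Prescribed States

A language $L$ is *admissible* if

- (A1) $s\cdot w'\equiv s'\cdot w\pmod m$ for all $(s,w),(s',w')\in L$, and
- (A2) for all $(s,w)\in L$, the number $s\cdot w$ is even, and it is zero if $\sigma=\{0\}$.

Non-empty subsets and concatenations of admissible languages are admissible. The next lemma shows that the congruence of Lemma 4.2 is essentially the only obstacle to realizing a language.

**Lemma 6.5.** *For every admissible language $L$ on $U$, there is a graph $J$ with an independent set $U$ of portals and the following property. Each $y\in L$ is the string of a partial solution $S_y$, and $S_y$ contains a non-portal vertex $u_y$ that lies in no other $S_{y'}$.*

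*Proof.* Each vertex $v$ gets a *type* $T(v)\subseteq L$ and a *demand* $d_y(v)$ for every $y\in L$. We put $S_y=\{v:y\in T(v)\}$, and we must give $v$ exactly $d_y(v)$ neighbors in $S_y$.

For the portals, types and demands are prescribed by $L$. Every other vertex will have $d_y(v)\in\sigma$ if $y\in T(v)$, and $d_y(v)\in\rho$ otherwise. A *plain* vertex of type $\{y\}$ has demand $a$ for $y$ and demand $r$ for all other strings.

*Balancing.* We first choose a set of *special* vertices, including the portals, such that the matrix
$$Q_{yy'}=\sum_{v\text{ special},\ y\in T(v)}d_{y'}(v)$$
is symmetric and has an even diagonal. For $y=(s,w)$ and $y'=(s',w')$, the portals contribute $s\cdot w'$ to $Q_{yy'}$. By (A1), their contribution is symmetric modulo $m$.

A *block* consists of one plain vertex $v_y$ of type $\{y\}$ for each $y\in L$. Its contribution is symmetric. For $y\ne y'$, we may modify a block in two ways:

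- Set $d_{y'}(v_y)=r_1$ and $d_y(v_{y'})=r_2$, where $r_1,r_2\in\rho$.
- Replace $v_y$ and $v_{y'}$ by one vertex of type $\{y,y'\}$. Give it demand $a_1\in\sigma$ for $y'$, demand $a_2\in\sigma$ for $y$, and demand $r$ otherwise.

Adding a modified block changes $Q_{yy'}-Q_{y'y}$ by $r_1-r_2$ or $a_1-a_2$, and changes no such difference for another pair. These numbers generate $m\mathbb Z$, so finitely many blocks make $Q$ symmetric.

The portals contribute even numbers to the diagonal, by (A2). Each block contributes an element of $\sigma$ to every diagonal entry. If all elements of $\sigma$ have the same parity, add an unmodified block if needed to make the number of blocks even. Otherwise, add one block in which each $d_y(v_y)\in\sigma$ is chosen to make $Q_{yy}$ even.

*Edges.* For each $y$, add a set $C_y$ of $N$ plain vertices of type $\{y\}$, where $N$ is large and even. Join each special vertex $v$ to $d_y(v)$ vertices of $C_y$, using every vertex of $C_y$ at most once. This meets the demands of all special vertices.

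Exactly $Q_{y'y}$ vertices of $C_y$ now have a neighbor in $S_{y'}$, and each of them has just one. For $y\ne y'$, put an $r$-regular bipartite graph between $C_y$ and $C_{y'}$. Choose it to contain a matching between these $Q_{y'y}$ vertices and the corresponding $Q_{yy'}$ vertices of $C_{y'}$, and delete that matching.

Inside $C_y$, put an $a$-regular graph that contains a perfect matching of the $Q_{yy}$ vertices that already have a neighbor in $S_y$, and delete that matching. If $a=0$, then $\sigma=\{0\}$ and $Q_{yy}=0$, so there is nothing to delete.

All demands are now met. Take any $u_y\in C_y$. ∎

We call $J$ a *provider* for $L$. Forbidden pairs and weights can restrict it to the sets $S_y$, as follows. Forbid all pairs $\{u_y,v\}$ with $v\in V(J)\setminus S_y$. With $\kappa_J=|V(J)|+1$, put
$$\ell_J(S)=|S\cap V(J)|+\sum_y(\kappa_J-|S_y|)\,[u_y\in S].$$
Suppose $S$ contains no forbidden pair. Then it contains at most one $u_y$, and in that case $S\cap V(J)\subseteq S_y$. Hence
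$$\ell_J(S)\le\kappa_J,\quad\text{with equality if and only if }S\cap V(J)=S_y\text{ for some }y.\tag{3}$$

### 6.3 From Rank to Hardness

For strings $y=(s,w)$ and $y'=(s',w')$ of the same length, let $M(y,y')=1$ if $s=s'$ and every $w(u)+w'(u)$ lies in $\sigma$ when $s(u)=1$ and in $\rho$ when $s(u)=0$. Otherwise let $M(y,y')=0$. For length one, $M$ is the direct sum of the two Hankel matrices. For greater lengths, it is a tensor power of that sum.

**Lemma 6.6.** *For every real $c$ with $1\le c<c_{\sigma,\rho}$, there are integers $g,b$ with $2^b>c^g$, and admissible languages $L,L'$ of length $g$ and size $2^b$, such that $M[L,L']$ is non-singular.*

*Proof.* We choose a finite set $\mathcal D\subseteq\{0,1\}\times\mathbb N$ such that $M[\mathcal D,\mathcal D]$ has rank $R>c$. Write $h_0=h(\rho)$ and $h_1=h(\sigma)$.

1. If $c<h_e$ for some $e$, take all $(e,i)$ with $i$ below a sufficiently large bound.
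2. Otherwise, if $m=1$, take all $(e,i)$ with $i<h_e$. By Fact 3.1, the rank is $h_0+h_1$.
3. Otherwise $m=2$, and $h_0=h_1=h$ is odd. Take all $(e,i)$ with $i<h$ even.

In the third case, both sets consist of even numbers. Indeed, if one consisted of odd numbers, the $(h+1)/2$ even rows of its $h\times h$ Hankel matrix would be supported on $(h-1)/2$ columns, contradicting Fact 3.1. So each of these Hankel matrices splits into an even and an odd block, and the even blocks are non-singular. The rank is $h+1$.

Partition $\mathcal D^p$ according to how often each element of $\mathcal D$ occurs. There are at most $(p+1)^{|\mathcal D|}$ classes, and $M[\mathcal D^p,\mathcal D^p]$ has rank $R^p$. By subadditivity of rank, two classes $C,C'$ give a submatrix of rank at least $R^p/(p+1)^{2|\mathcal D|}$.

The languages $C\times C$ and $C'\times C'$ have length $g=2p$. They satisfy (A1): in case 1 the product $s\cdot w'$ is constant, in case 2 the condition is void, and in case 3 all products are even. They satisfy (A2) because $s\cdot w$ is constant on each class, and because for $\sigma=\{0\}$ the set $\mathcal D$ contains no $(1,i)$ with $i>0$.

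For large $p$, the rank of $M[C\times C,C'\times C']$ exceeds $2c^g$. It therefore has a non-singular submatrix of order $2^b>c^g$ for some $b$. ∎

*Proof of Theorem 1.4.* Take $g,b,L,L'$ from Lemma 6.6. Write $M$ for $M[L,L']$, and identify $L$ with $\{0,1\}^b$.

*A product of local matrices.* Let $\varphi$ be a 3-CNF formula with a path decomposition of width $p$. Assign its variables to $p+1$ one-bit registers so that variables in a common bag get different registers. Split the registers into $q=\lceil(p+1)/b\rceil$ groups of $b$ bits, padding the last group.

Scanning the decomposition gives a polynomially long sequence of *operations*. Each is a 0/1 matrix whose rows are indexed by the old contents of at most three groups, and whose columns by the new contents:

- Introducing a variable changes its register from $0$ to either value.
- Checking a clause is a diagonal matrix.
- Forgetting a variable resets its register to $0$.

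For each group, add an initial operation without input that sets it to zero, and a final operation without output that requires it to be zero.

A *wire* connects two consecutive operations on the same group. The number of satisfying assignments is the sum, over all assignments of values in $L$ to the wires, of the product of the corresponding matrix entries.

*The graph.* Replace each wire by $g$ portal vertices. Replace an operation $T$ with $i$ inputs and $j$ outputs by a provider for $(L')^i\times L^j$ on the portals of its wires. Give each string of this provider the corresponding entry of $(M^{-1})^{\otimes i}T$ as its weight. Only constantly many providers and weights occur. Call the resulting graph $G$.

Call a $(\sigma,\rho)$-set of $G$ *proper* if it restricts to some $S_y$ in every provider. Its weight is the product of the weights of these strings.

Each wire belongs to exactly two providers. One gives it a string in $L$, and the other a string in $L'$. A choice of one string per provider defines a proper set exactly if, on every wire, the two strings have entry $1$ in $M$. Summing over the string in $L'$ on each wire cancels $M$ against $M^{-1}$. So the total weight of the proper sets is the number of satisfying assignments of $\varphi$.

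*Computing the total weight.* Apply Proposition 6.1 with the forbidden pairs of all providers and the function $\sum_J\ell_J$. By (3), the proper sets are those on which this function equals $\sum_J\kappa_J$. For each of the constantly many weights, use one more function that counts the selected vertices $u_y$ whose string has that weight. These counts determine the total weight.

*Width.* For each operation in order, form a bag from its provider and all wires that have been started but not yet ended. This is a path decomposition of $G$ of width $gq+O(1)$, and every forbidden pair lies in a bag.

The assumed algorithm therefore counts the satisfying assignments in time $(c^{g/b})^p\cdot|\varphi|^{O(1)}$. Since $c^{g/b}<2$, #pw-SETH fails. ∎

## 7 Conclusion

Under #pw-SETH, the optimal base for counting $(\sigma,\rho)$-sets of a given size is now known for every non-trivial pair of sets. It depends only on two Hankel ranks and one greatest common divisor.

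Our lower bound uses the prescribed size. For finite and cofinite sets, the reductions of [8] do not need it. In general the answer without it must differ: for two parity sets, the solutions form an affine space over $\mathbb F_2$ and can be counted in polynomial time. Whether these are the only exceptions remains open.

We also do not claim that Theorem 1.5 is tight. Lemma 5.1 suggests studying the least order of a sequence with a given support, and asking whether it determines the optimal base for the decision problem.
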